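\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\proj}[1]{\lvert#1\rangle\!\langle#1\rvert}
\newcommand{\Pav}{P_{\mathrm{av}}}

\begin{document}

\title{Comment on the thermodynamic query complexity of the Deutsch--Jozsa problem: Tight bounds for thermal kickback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A recent Comment (arXiv:2607.11911) showed that the two readouts proposed in Phys. Rev. A \textbf{113}, 012420 (2026) do not turn one thermal query into many independent samples, but left the query complexity open. We determine the number of thermal kickbacks needed for error $\delta\le1/3$, up to universal constants, for every input size $n$, temperature and pair of gaps. Adaptive inputs, entangled probes and arbitrary quantum readout are allowed. One kickback errs with probability at least $1/2-2^{-n}$. At fixed gaps and temperature the optimal number is asymptotically $\ln[(1-\delta)/\delta]$ times the partition function of the balanced machine, which is doubly exponential in $n$. A constant number is possible only if the smaller gap is $n\ln2+O(1)$ in thermal units. For $n\ge5$ and $\delta\le1/6$, kickback always needs more queries than classical random sampling, and the best count at $\delta=0.1$ lies between 14 and 22 rather than at 116. Superposed inputs to a machine that is not reset give a polynomial speedup, whose exponent we find exactly. We also locate the sharp threshold on the number of levels that a more general heat exchange must involve for one query to suffice.
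\end{abstract}

\maketitle

Ref.~\cite{Xuereb2026} stores the truth table of an $n$-bit Boolean function in the gaps of a thermal machine and reads it by thermal kickback, a two-level exchange between the machine and a probe qubit. It concludes that one query and a constant number of samples decide the Deutsch--Jozsa problem, and that random sampling can be beaten for some parameters. Horchani \cite{Horchani2026} observed that CNOT copies of the probe carry no extra information, that each reset-and-repeat sample costs a query, and that Pinsker's inequality does not yield the quoted sample bound. That analysis treats two particular readouts and leaves two questions open. The first is whether a better readout could gain more information from a query. The second is whether the number of queries can be independent of $n$. We answer both by bounding all kickback protocols at once and giving protocols that match the bounds.

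Let $N=2^n$ and $L=N/2$. The machine has one qubit for each argument $x$ of $f$, with gap $E_1$ if $f(x)=1$ and $E_2$ otherwise. We label the gaps so that $E_1>E_2\ge0$. At inverse temperature $\beta_M$ the two excitation probabilities are
\begin{equation}
 a=\frac1{1+e^{\beta_ME_1}},\qquad b=\frac1{1+e^{\beta_ME_2}} .
\end{equation}
Including the limit $E_1\to\infty$, we have $0\le a<b\le1/2$. The machine state is $\tau_f=\sum_YP_f(Y)\proj Y$, where $P_f$ is a product distribution on $Y\in\{0,1\}^N$. Denote the cold constant function, the balanced functions and the hot constant function by $C$, $B$ and $H$. With $u=(1-a)^L$ and $v=(1-b)^L$, their ground-state populations $g_f=P_f(0^N)$ are
\begin{equation}
 g_C=u^2,\qquad g_B=uv,\qquad g_H=v^2 .
\end{equation}

The kickback $V(X)$ with input $X\in\{0,1\}^N$ exchanges the probe--machine levels $\ket{0,X}$ and $\ket{1,\bar X}$, where $\bar X$ is the bitwise complement, and fixes all other levels \cite{Xuereb2026}. A protocol may apply any $f$-independent quantum operation to the probe and an unlimited memory between queries. It may choose each $X$ from earlier measurement results. For now the machine is rethermalized after every query. Pure ancillas are free, as they are in the CNOT readout, and our lower bounds hold in particular for thermal probes. For $0<\delta<1/2$, let $Q_\delta$ be the least $Q$ such that some $Q$-query protocol errs with probability at most $\delta$ on every constant or balanced $f$.

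Our main result is that, for all $n$, $a$, $b$ and $\delta$,
\begin{equation}
 \frac1{9\Delta}\ln\frac1{4\delta(1-\delta)}
 \le Q_\delta\le
 \left\lceil\frac8\Delta\ln\frac2\delta\right\rceil ,
 \label{eq:main}
\end{equation}
where
\begin{equation}
 \Delta=\frac{(g_B-g_H)^2}{g_B(1-g_H)}=\frac{v(u-v)^2}{u(1-v^2)} .
 \label{eq:Delta}
\end{equation}
Thus $Q_\delta=\Theta(\Delta^{-1}\ln\delta^{-1})$ with universal constants for $\delta\le1/3$. The proof uses two known ideas: simulating a channel from the state of its environment \cite{Ji2008,Wilde2020}, and controlling sample and query complexity by fidelity \cite{Pensia2024,Nuradha2025}. The new step is the optimization over the $2^N$ inputs.

We begin by removing the dependence on the readout. Condition on the machine level $Y$, apply $V(X)$ and discard the machine. If $Y=X$, the probe is replaced by $\ket1$. If $Y=\bar X$, it is replaced by $\ket0$. Otherwise nothing happens, and we call the query null. None of these three channels depends on $f$. A protocol can therefore simulate the query, whatever the entanglement between probe and memory, if it is told a classical label with distribution
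\begin{equation}
 \bigl(P_f(X),\;P_f(\bar X),\;1-P_f(X)-P_f(\bar X)\bigr).
 \label{eq:label}
\end{equation}
For lower bounds we may reveal this label. Given all earlier inputs and labels, the distributions of the next input and of the final answer are then independent of $f$.

It follows that a single kickback is almost useless. For any gaps, probe and readout, a one-query protocol has error
\begin{equation}
 \delta\ge\frac12-\frac1N .
 \label{eq:one}
\end{equation}
To see this, let $\Pav$ be the average of $P_f$ over balanced $f$. Since $g_H<g_B<g_C$, some mixture $P_{\mathrm{mix}}$ of $P_C$ and $P_H$ agrees with $\Pav$ at $0^N$. Both distributions are permutation invariant, so each gives probability at most $1/N$ to any string of weight $1,\dots,N-1$. Each gives at most $2^{-N}\le1/N$ to $1^N$. Their label distributions are thus within total variation distance $2/N$ for every $X$, while error $\delta$ requires distance at least $1-2\delta$. For the input $X=1^N$ used in Ref.~\cite{Xuereb2026}, the same argument gives $\delta\ge1/2-2^{-N-1}$.

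The order $1/N$ in Eq.~\eqref{eq:one} is attained. Take $a=0$, $b=4/N$ and $N\ge8$, and query a probe in $\ket0$ with a random $X$ of weight one. It flips with probability $0$, $2(1-b)^{L-1}/N$ and $4(1-b)^{N-1}/N$ under $C$, $B$ and $H$. The second value exceeds the others by $\Omega(1/N)$, so a suitably randomized answer has error $1/2-\Omega(1/N)$.

For many queries, fix one balanced function and write $P_B$ for its distribution. Let $F(X)$ be the Bhattacharyya coefficient $\sum_j\sqrt{p_jq_j}$ of the labels under $P_B$ and $P_H$, and let $F_*=\min_XF(X)$. The probability of a transcript is a product of label probabilities and $f$-independent factors. Summing over the rounds from last to first shows that the two transcript distributions have coefficient at least $F_*^Q$. Their total variation distance is then at most $(1-F_*^{2Q})^{1/2}$ \cite{Fuchs1999}, and hence
\begin{equation}
 F_*^{2Q}\le4\delta(1-\delta).
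 \label{eq:fidelity}
\end{equation}

Two elementary facts help to bound $F_*$. Bernoulli distributions with parameters $p>q$ have coefficient $\cos\vartheta$, where $\vartheta=\arcsin\sqrt p-\arcsin\sqrt q$. Because $\sin\vartheta=(p-q)/[\sqrt{p(1-q)}+\sqrt{q(1-p)}]$,
\begin{equation}
 \frac{(p-q)^2}{4p(1-q)}\le\sin^2\vartheta\le\frac{(p-q)^2}{p(1-q)} .
 \label{eq:angle}
\end{equation}
Next, let $P$ describe independent qubits with excitation probabilities at most $1/2$. The ground level is the most probable one, and $P(X)P(\bar X)=P(0\cdots0)P(1\cdots1)$. Therefore
\begin{equation}
 P(X)+P(\bar X)\le P(0\cdots0)+P(1\cdots1).
 \label{eq:pair}
\end{equation}

The key point is that, among all tests for a single level of $L$ identical qubits, the test for the ground level is the most sensitive. Let each qubit be excited with probability $\sin^2\theta$, where $0<\theta\le\pi/4$. A level of weight $w$ has probability $\phi_w^2$, with $\phi_w=\sin^w\!\theta\cos^{L-w}\!\theta$. These amplitudes are nonincreasing in $w$ and satisfy $\phi_w'=w\phi_{w-1}-(L-w)\phi_{w+1}$. We claim that
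\begin{equation}
 \frac{|\phi_w'|}{\sqrt{1-\phi_w^2}}
 \le\frac{L\phi_1}{\sqrt{1-\phi_0^2}}
 =\frac{|\phi_0'|}{\sqrt{1-\phi_0^2}} .
 \label{eq:speed}
\end{equation}
For $w\ge2$ this holds because $|\phi_w'|\le L\phi_1$ and $\phi_w\le\phi_0$. For $w=1$ we have $|\phi_1'|\le\max\{\phi_0,(L-1)\phi_2\}$. The second entry is handled in the same way. For the first, $\phi_1\le\sin\theta$ and $1-\phi_0^2\le L\sin^2\theta$ give
\begin{equation}
 \frac{\phi_0}{\sqrt{1-\phi_1^2}}\le\frac{\phi_0}{\cos\theta}
 =\frac{\phi_1}{\sin\theta}\le\frac{\sqrt L\,\phi_1}{\sqrt{1-\phi_0^2}} .
\end{equation}
Now integrate Eq.~\eqref{eq:speed} from $\sin^2\theta=a$ to $\sin^2\theta=b$, noting that $\phi_0$ is monotone. Every single-level test separates $a$ from $b$ by an angle at most $\Phi=\arcsin\sqrt u-\arcsin\sqrt v$.

To apply this to a kickback, write $Y=(Y_1,Y_2)$ and $X=(X_1,X_2)$, where the first half contains the qubits on which $B$ and $H$ differ. The string $Y_2$ has the same distribution under both hypotheses. Revealing it can only lower the Bhattacharyya coefficient. Unless $Y_2\in\{X_2,\bar X_2\}$, the query is null, and by Eq.~\eqref{eq:pair} these two values have total probability at most $v+b^L$. If one of them occurs, the label is a single-level test on $Y_1$. Using $1-\cos\Phi\le\sin^2\Phi$ and Eq.~\eqref{eq:angle}, we obtain
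\begin{align}
 1-F(X)&\le(v+b^L)\frac{(u-v)^2}{u(1-v)}\nonumber\\
 &=\Bigl(1+v+b^L+\frac{b^L}v\Bigr)\Delta\le3\Delta ,
 \label{eq:Fbound}
\end{align}
since $v+b^L\le1$ and $b^L\le v$. The quantity $\Delta$ increases with $u$, so $\Delta\le v(1-v)/(1+v)\le3-2\sqrt2$ and $3\Delta<0.52$. On $[0,0.52]$ one has $-\ln(1-z)\le3z/2$. Thus $-2\ln F_*\le9\Delta$, and Eq.~\eqref{eq:fidelity} gives the lower bound in Eq.~\eqref{eq:main}.

The upper bound needs neither adaptivity nor entanglement. Prepare the probe in $\ket1$, apply $V(1^N)$ and measure its energy. It flips with probability $g_f$. After $Q$ repetitions, select the most likely of the values $g_C$, $g_B$ and $g_H$. A given wrong value is at least as likely as the true one with probability at most $\cos^Q\vartheta\le\exp(-\tfrac12Q\sin^2\vartheta)$, where $\vartheta$ is the angle between the two. For the pair $(B,H)$, Eq.~\eqref{eq:angle} gives $\sin^2\vartheta\ge\Delta/4$. For $(C,B)$ it gives $\sin^2\vartheta\ge(u-v)^2/[4(1-uv)]\ge\Delta/4$. The error is at most $2e^{-Q\Delta/8}$, which completes the proof of Eq.~\eqref{eq:main}.

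We can now say exactly when the complexity is constant. For fixed $\delta$, the sequence $Q_\delta$ stays bounded as $n$ grows if and only if
\begin{equation}
 \beta_ME_2=n\ln2+O(1),\quad \beta_M(E_1-E_2)=\Omega(1).
 \label{eq:window}
\end{equation}
Indeed, Eq.~\eqref{eq:Delta} implies $v(u-v)^2\le\Delta\le\min\{v,u-v\}$. Also $4^{-Lb}\le v\le e^{-Lb}$ and $L(b-a)v\le u-v\le L(b-a)$. Hence $\Delta=\Omega(1)$ exactly when $Lb=O(1)$ and $L(b-a)=\Omega(1)$. This is Eq.~\eqref{eq:window}, because $(b-a)/b=(1-a)[1-e^{-\beta_M(E_1-E_2)}]$. The bounded-separation proviso of Ref.~\cite{Horchani2026} thus requires the gap to be tuned to the input size.

If instead $a$, $b$ and $\delta$ are fixed, the leading constant can be found as well. As $n\to\infty$,
\begin{equation}
 Q_\delta=[1+o(1)]\,Z_B\ln\frac{1-\delta}\delta ,
 \label{eq:exact}
\end{equation}
where
\begin{equation}
 Z_B=\frac1{g_B}=\bigl[(1+e^{-\beta_ME_1})(1+e^{-\beta_ME_2})\bigr]^{2^{n-1}}
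\end{equation}
is the partition function of the balanced machine. This is doubly exponential in $n$.

For the lower bound in Eq.~\eqref{eq:exact} we may assume $Q=O(Z_B)$. By Eq.~\eqref{eq:pair}, a query is non-null with probability at most $\epsilon_B=g_B+(ab)^L=[1+o(1)]g_B$ under $B$, and at most $2g_H=o(g_B)$ under $H$. Let $\gamma$ be the probability that the protocol answers ``constant'' when it is fed only null labels. Correctness on $H$ requires $1-\delta\le\gamma+2Qg_H=\gamma+o(1)$. Correctness on $B$ requires $(1-\epsilon_B)^Q\gamma\le\delta$. Together these give $Qg_B\ge\ln[(1-\delta)/\delta]-o(1)$.

For the upper bound, fix $\lambda>\ln[(1-\delta)/\delta]$ and choose $\delta'<\delta$ with $(1-\delta')e^{-\lambda}<\delta$. Repeat the ground-level test $\lceil\lambda Z_B\rceil$ times and let $k$ count the flips. Answer ``balanced'' with probability $\delta'$ if $k=0$, always if $1\le k\le\sqrt{u/v}$, and never otherwise. The mean of $k$ is $o(1)$ under $H$, $\lambda+o(1)$ under $B$, and at least $\lambda u/v\to\infty$ under $C$. By the Markov and Chebyshev inequalities, the respective errors are at most $\delta'+o(1)$, $(1-\delta')e^{-\lambda}+o(1)$ and $o(1)$. This proves Eq.~\eqref{eq:exact}.

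Even the best tuning does not beat classical sampling. For $n\ge5$ and all gaps and temperatures,
\begin{equation}
 Q_\delta\ge9\log_2\frac1{4\delta(1-\delta)} .
 \label{eq:floor}
\end{equation}
First let $X\notin\{0^N,1^N\}$. Under $P_B$ or $P_H$, a string other than $0^N$ has an excitation in one of the two halves, so its probability is at most $\max_zz(1-z)^{L-1}\le1/(2L)$. One of $X$ and $\bar X$ has weight at least $L$, and hence probability at most $2^{-L}$. The null label alone therefore gives $F(X)\ge1-1/32-2^{-16}>0.968$.

Now let $X\in\{0^N,1^N\}$. Both machines contain a qubit with excitation probability $b$, so $P_f(1^N)\le2^{1-N}b\le2^{1-N}(1-g_f)$. It follows that $F(X)$ is at least $1-2^{1-N}$ times the coefficient of the Bernoulli pair $(uv,v^2)$. That coefficient is smallest at $u=1$, where it equals
\begin{equation}
 v^{3/2}+(1-v)\sqrt{1+v}\ge\frac5{\sqrt{27}} .
\end{equation}
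The last step holds because the derivative of the left side has the sign of $3v-1$. As $5/\sqrt{27}<0.968$, the two cases give $F_*\ge(1-2^{-31})\,5/\sqrt{27}$. Since $(27/25)^9<1.9991$, we get $F_*^{18}>1/2$, and Eq.~\eqref{eq:floor} follows from Eq.~\eqref{eq:fidelity}.

By comparison, evaluating $f$ at $\lceil\log_2(2/\delta)\rceil$ random points achieves error $\delta$. This is strictly below Eq.~\eqref{eq:floor} for every $\delta\le1/6$, and nine times smaller as $\delta\to0$. In this range, no choice of parameters gives the advantage suggested in Ref.~\cite{Xuereb2026}.

At $\delta=0.1$, Eq.~\eqref{eq:floor} demands at least 14 queries, and 22 are enough. Choose $a=0$ and $v=1/3$, so that $(g_C,g_B,g_H)=(1,1/3,1/9)$. Run the ground-level test 22 times and answer ``balanced'' when $5\le k\le21$. There is no error under $C$. The errors under $B$ and $H$ are at most
\begin{align}
 3^{-22}+\Bigl(\frac23\Bigr)^{22}\sum_{k=0}^4\binom{22}k2^{-k}&<0.097,\\
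 1-\Bigl(\frac89\Bigr)^{22}\sum_{k=0}^4\binom{22}k8^{-k}&<0.090 .
\end{align}
By continuity, a large finite $E_1$ also works. Both population separations exceed the threshold $t=0.1$ of Ref.~\cite{Xuereb2026}. The figure of 116, which Ref.~\cite{Horchani2026} found to be unsupported, is thus false as a lower bound on the number of kickbacks.

One may ask whether stronger access changes these conclusions. From here on, $a$, $b$ and $\delta$ are fixed and $n\to\infty$. Allow superposed inputs, so that a query is $V=\sum_X\proj X\otimes V(X)$. Also let the protocol decide classically when to reset the machine, with all gates treated as instantaneous. Either freedom alone leaves the complexity at $\Theta(Z_B)$. With both, the optimal number of queries $Q_\delta^{\mathrm{coh}}$ satisfies
\begin{equation}
 \Omega\bigl(\kappa^{-N/2}\bigr)\le Q_\delta^{\mathrm{coh}}\le O\bigl(\sqrt N\,\kappa^{-N/2}\bigr),
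 \label{eq:coh}
\end{equation}
where
\begin{equation}
 \begin{split}
 \kappa&=\tfrac12\bigl(\sqrt{c_{aa}c_{bb}}+c_{ab}\bigr),\\
 c_{xy}&=xy+(1-x)(1-y).
 \end{split}
\end{equation}
Since $(1-a)(1-b)<\kappa<1$, this is a polynomial speedup over $Z_B$, but it is still doubly exponential in $n$. The effect is related to quantum search with a prior, where R\'enyi entropies also set the cost \cite{Montanaro2011,Glaser2025}. Its loss under resetting resembles the loss of Grover's speedup with a faulty oracle \cite{Regev2008}.

The lower bounds use the hybrid argument of Ref.~\cite{BBBV1997}. If all queries are omitted, the state before the $i$th query is $\rho_i\otimes\tau_f$, with $\rho_i$ independent of $f$, regardless of the resets. Let $\eta_i(f)$ be the trace distance by which one query moves this state. Restoring the queries one at a time, from last to first, changes the probability of each answer by at most $\sum_i\eta_i(f)$. Consequently,
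\begin{equation}
 1-2\delta\le\sum_{i=1}^Q\bigl[\mathbb E_B\,\eta_i(f)+\eta_i(H)\bigr],
 \label{eq:hybrid}
\end{equation}
where $\mathbb E_B$ averages over balanced functions. On the input register and probe, define the mutually orthogonal projectors $\Pi_Y=\proj{Y,0}+\proj{\bar Y,1}$. With $\sigma_x$ acting on the probe,
\begin{equation}
 V\ket\psi\ket Y=(1-\Pi_Y)\ket\psi\ket Y+\sigma_x\Pi_Y\ket\psi\ket{\bar Y}.
 \label{eq:action}
\end{equation}

For a classical input without reset, $\eta_i(f)\le\max_X[P_f(X)+P_f(\bar X)]\le2g_f$. For a superposed input followed by a reset, Eq.~\eqref{eq:action} changes $\rho_i$ by
\begin{equation}
 \begin{split}
 &\sum_YP_f(Y)\bigl(\Pi_Y\rho_i\Pi_Y+\sigma_x\Pi_Y\rho_i\Pi_Y\sigma_x\bigr)\\
 &\qquad-G\rho_i-\rho_iG,
 \end{split}
\end{equation}
where $G=\sum_YP_f(Y)\Pi_Y$ has norm $g_f$. The trace norm of this change is at most $4g_f$, so again $\eta_i(f)\le2g_f$. In both cases Eq.~\eqref{eq:hybrid} gives $Q\ge(1-2\delta)Z_B/4$.

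With both freedoms, purify $\rho_i$ and set $s_Y=\operatorname{tr}(\Pi_Y\rho_i)$. Given $Y$, the states before and after the query have overlap $1-s_Y$, so $\eta_i(f)\le\sum_YP_f(Y)\sqrt{2s_Y}$. Since $\sum_Ys_Y\le1$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:hybrid} give
\begin{equation}
 1-2\delta\le\sqrt2\,Q\bigl(\|\Pav\|_2+\|P_H\|_2\bigr).
 \label{eq:collision}
\end{equation}
Here $\|P_H\|_2^2=c_{bb}^N$, and likewise $\|P_C\|_2^2=c_{aa}^N$. Two independent random balanced functions share $j$ cold qubits with probability $\binom Lj^2/\binom NL$. Therefore
\begin{equation}
 \|\Pav\|_2^2=\frac{\sum_j\binom Lj^2(c_{aa}c_{bb})^jc_{ab}^{2(L-j)}}{\binom NL}=\Theta(\kappa^N).
\end{equation}
For the last step, the numerator and denominator are $(2\kappa)^N$ and $2^N$, respectively, times the collision probability of a binomial distribution with $L$ trials and a fixed parameter in $(0,1)$. Each of these collision probabilities is $\Theta(L^{-1/2})$ by the local limit theorem. Finally, $c_{xy}=[1+(1-2x)(1-2y)]/2$ shows that $c_{bb}<\kappa<c_{aa}$. The lower bound in Eq.~\eqref{eq:coh} follows.

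For the upper bound, keep the probe in $\ket0$. The sequence $V\sigma_zV$ restores the probe and the machine and multiplies the input $\ket X$ by $-1$ exactly when $X=Y$. It is a Grover oracle for the machine level. A round resets the machine, searches the $M=\binom Nw$ strings of a chosen weight $w$, and checks the result with one more kickback. Search for a unique item succeeds with probability at least $1/2$ using at most $\pi\sqrt M/4$ oracle calls \cite{Grover1997,Boyer1998}. A round thus uses at most $3\sqrt M$ queries. It records a hit with probability between $W_w/2$ and $W_w$, where $W_w$ is the probability that $Y$ has weight $w$. All balanced functions have the same $W_w$ as $\Pav$.

For $P\in\{P_C,\Pav,P_H\}$ we have $\|P\|_2^2=\sum_wW_w^2/\binom Nw$, so some $w$ has $W_w\ge\|P\|_2\sqrt{M/(N+1)}$. Define the test for $P$ as $\lceil2\ln(2/\delta)/W_w\rceil$ rounds at this weight. It costs $O(\sqrt N/\|P\|_2)$ queries and records no hit under $P$ with probability at most $\delta/2$. Under another of the three distributions, $P'$, the weight $w$ has probability at most $\sqrt M\|P'\|_2$. The chance of any hit is then $O(\sqrt N\|P'\|_2/\|P\|_2)$. Run the tests for $P_C$ and $\Pav$, and answer ``balanced'' when only the second records a hit. Because $c_{bb}<\kappa<c_{aa}$, the error is at most $\delta/2+o(1)$ in all three cases. This proves Eq.~\eqref{eq:coh}.

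A single query can be made to work, but only by changing the heat exchange. Allow any classically chosen unitary that acts as the identity whenever the machine lies outside some set of at most $K$ levels. A kickback has $K=2$. Put $m=(a+b)/2$, and let $h$ be the binary entropy in nats. For every $\epsilon>0$,
\begin{equation}
 \begin{aligned}
 K\le e^{N[h(m)-\epsilon]}&\;\Longrightarrow\;e^{\Omega(N)}\text{ queries are needed},\\
 K\ge e^{N[h(m)+\epsilon]}&\;\Longrightarrow\;\text{one query suffices},
 \end{aligned}
 \label{eq:threshold}
\end{equation}
and in the second case the error is $e^{-\Omega(N)}$.

For the first statement, $\eta_i(f)$ is at most the probability of the chosen set of levels. Fix $0<\xi<m$ and let $w_0=\lceil N(m-\xi)\rceil$. Under $\Pav$ and $P_H$, the weight is a sum of $N$ independent bits with mean at least $Nm$. By Hoeffding's inequality \cite{Hoeffding1963}, it falls below $w_0$ with probability at most $e^{-2N\xi^2}$. Both distributions are permutation invariant, and adding an excitation never makes a string more probable. Each string of weight at least $w_0$ therefore has probability at most $1/\binom N{w_0}\le(N+1)e^{-Nh(m-\xi)}$. Any $K$ levels thus have total probability at most
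\begin{equation}
 e^{-2N\xi^2}+K(N+1)e^{-Nh(m-\xi)} .
\end{equation}
For small enough $\xi$ this is $e^{-\Omega(N)}$, and Eq.~\eqref{eq:hybrid} gives the claim.

For the second statement, take $0<\xi\le(b-a)/4$ and let $\mathcal S$ contain the strings whose weight is within $N\xi$ of $Nm$. The kickbacks $V(X)$ with $X\in\mathcal S$ exchange disjoint pairs of levels. Their product involves at most $2|\mathcal S|\le2e^{Nh(m+\xi)}$ machine levels, which is below $K$ for small $\xi$ and large $N$. It flips a probe in $\ket0$ exactly when $Y\in\mathcal S$. Answering ``balanced'' on a flip has error at most $2e^{-2N\xi^2}$, again by Hoeffding's inequality.

These results leave the population formulas of Ref.~\cite{Xuereb2026} intact and confirm the objections of Ref.~\cite{Horchani2026}. They do not restrict the random SWAP query of Ref.~\cite{Xuereb2026}, which involves all machine levels and needs only $O(\ln\delta^{-1})$ repetitions at fixed gaps. We have also not closed the interval from 14 to 22 or removed the factor $\sqrt N$ in Eq.~\eqref{eq:coh}. For thermal kickback, however, both open questions now have answers. No readout makes one query sufficient, and with classical inputs and resets the cost is constant only in the window of Eq.~\eqref{eq:window}. At fixed gaps and temperature, that cost is the partition function of the balanced machine times $\ln[(1-\delta)/\delta]$ to leading order.

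\end{document}
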